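\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}

\begin{document}

\title[Lower bounds for Haar projections]
{Lower bounds for Haar projections:\\ A short proof with lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seeger and Ullrich exhibited explicit Haar projections whose norms on
Triebel--Lizorkin spaces grow at the largest possible rate. We give a short
proof of their theorem by testing the projections on a lacunary cosine sum.
The proof needs no separation of the Haar frequencies beyond the presence of
gaps, and it also gives logarithmic lower bounds in the endpoint cases.
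\end{abstract}

\maketitle

\section{Introduction}

Let $1<p,q<\infty$. Triebel \cite{Tr10} proved that the Haar system is an
unconditional basis of the Triebel--Lizorkin space $F^s_{p,q}(\R)$ when
\[
\max\{-1/p',-1/q'\}<s<\min\{1/p,1/q\}.
\]
Seeger and Ullrich \cite{SU1} showed that this range cannot be enlarged. They
used random signs to produce Haar projections of large norm, and in \cite{SU2}
they replaced these by explicit projections. This note gives a simpler proof of
the main theorem of \cite{SU2}.

For $j\ge0$ and $\mu\in\Z$ let $I^+_{j,\mu}$ and $I^-_{j,\mu}$ be the left and
right halves of $I_{j,\mu}=[2^{-j}\mu,2^{-j}(\mu+1))$, again half-open, and let
$h_{j,\mu}=\one_{I^+_{j,\mu}}-\one_{I^-_{j,\mu}}$. For a finite nonempty set
$\fA\subset\{0,1,2,\dots\}$ put
\[
P_\fA=\sum_{j\in\fA}D_j,\qquad
D_jf=\sum_{\mu=0}^{2^j-1}2^j\inn{f}{h_{j,\mu}}h_{j,\mu}.
\]
Thus $P_\fA$ projects onto the Haar functions on $[0,1)$ with frequencies
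$2^j$, $j\in\fA$; in \cite{SU2} it is called $P_E$. A set is
\emph{$R$-separated} if its distinct elements differ by at least $R$.

\begin{thm}[{\cite[Theorem 1.1]{SU2}}]
There are $R>1$, $N_0$ and $c>0$, depending on $p,q,s$, such that for
$N\ge N_0$ and every $R$-separated set $\fA$ of positive integers with
$2^{N-1}/R\le\#\fA\le2^N$,
\[
\|P_\fA\|_{F^s_{p,q}\to F^s_{p,q}}\ge
\begin{cases}
c\,2^{N(s-1/q)}, & 1<p<q<\infty,\quad 1/q<s<1/p,\\
c\,2^{N(1/q-s-1)}, & 1<q<p<\infty,\quad -1/p'<s<-1/q'.
\end{cases}
\]
\end{thm}

These rates match the upper bounds in \cite{SU1}. We shall prove the following
statement, in which
\[
b(\fA)=\#\{j\in\fA: j+1\notin\fA\}
\]
is the number of maximal blocks of consecutive integers in $\fA$.

\begin{theorem}\label{main}
Let $\fA$ be any finite nonempty set of nonnegative integers.

\textup{(i)} If $1<p<q<\infty$ and $1/q<s<1/p$, then
\[
\|P_\fA\|_{F^s_{p,q}\to F^s_{p,q}}\ge c(p,q,s)\,b(\fA)^{s-1/q}.
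\]

\textup{(ii)} If $1<q<p<\infty$ and $-1/p'<s<-1/q'$, then
\[
\|P_\fA\|_{F^s_{p,q}\to F^s_{p,q}}\ge c(p,q,s)\,b(\fA)^{1/q-s-1}.
\]
\end{theorem}

If $\fA$ is $2$-separated then $b(\fA)=\#\fA$. Hence Theorem \ref{main}
contains the theorem of \cite{SU2}, and shows that it holds with any fixed
$R\ge2$ and for all $N\ge1$.

The arguments of \cite{SU1,SU2}, and Srivastava's extension of \cite{SU1} to
spline wavelets \cite{Sr}, are carried out in case (ii). Their test functions
are sums of sparsely placed bumps, whose norms are controlled by an estimate
going back to Christ and Seeger \cite{CS}. In \cite{SU2} the error terms are
then estimated in nine ranges of three scale parameters.

We work in case (i), as suggested by a question in \cite[\S7.2.1]{SU2}. Our
test function is a sum of $M\approx b(\fA)$ terms $2^{-js}\cos(\pi2^jx)$, cut
off smoothly, and has norm $O(M^{1/q})$. For each of these $j$, its projection
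has a jump of size $\gtrsim2^{-js}$ at the midpoint of every
$I_{j,\mu}\subset[0,1)$. A fixed proportion of $[0,1)$ lies within
$2^{-j}/M$ of such a midpoint for some $j$, and this forces the projection to
have norm $\gtrsim M^s$. All error terms are bounded by their suprema and
summed as geometric series.

Several ingredients have been used before. Looking at the midpoints of the
$I_{j,\mu}$ on the relative scale $1/M$, and spacing the frequencies so that a
diagonal term dominates, are ideas from \cite{SU1,SU2}. Garrig\'os, Seeger and
Ullrich \cite[\S7]{GSU2} used lacunary sums with random signs to bound single
dyadic averaging operators from below at $s=1$. For sufficient conditions on
Haar multipliers that depend only on the frequency, see \cite{GSU3}.

In \S2 we record the two standard facts about $F^s_{p,q}$ that we need. The
test function is defined in \S3. In \S4 we deduce Theorem \ref{main} from two
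elementary propositions, which are proved in \S5 and \S6. The remarks in \S7
are not needed for the theorem.

\section{Preliminaries}

Implicit constants depend only on $p,q,s$ and on the fixed functions $\phi$
and $\chi$ chosen below.

\subsection{Local means}
Suppose that $\psi_0,\psi$ are Schwartz functions, that $\int\psi=0$, and that
for some $\varepsilon>0$ we have $\widehat\psi_0(\xi)\ne0$ for
$|\xi|<\varepsilon$ and $\widehat\psi(\xi)\neq0$ for
$\varepsilon/4<|\xi|<\varepsilon$. Put $\psi_k=2^k\psi(2^k\cdot)$ for $k\ge1$.
Then for $s<1$ the space $F^s_{p,q}$ is normed by
\begin{equation}\label{norm}
\|u\|_{F^s_{p,q}}=\Big\|\Big(\sum_{k=0}^\infty2^{ksq}|\psi_k*u|^q\Big)^{1/q}\Big\|_p,
\end{equation}
and different choices of $\psi_0,\psi$ give equivalent norms. See
\cite[\S2.4.6]{Tr92} and \cite{Ry}; in \cite{SU2} this is taken as the
definition.

We fix a nonnegative $\phi\in C_c^\infty((1,2))$ with $\int\phi=1$, and take
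$\psi_0=\phi$ and $\psi(x)=\phi(x)-\phi(-x)$. The hypotheses hold with
$\varepsilon=1/2$, because
$\operatorname{Re}\widehat\psi_0(\xi)=\int\phi(t)\cos(t\xi)\,dt$ and
$\widehat\psi(\xi)=-2i\int\phi(t)\sin(t\xi)\,dt$. With this choice
\begin{equation}\label{diff}
\psi_k*u(x)=\int_1^2\big[u(x-2^{-k}t)-u(x+2^{-k}t)\big]\phi(t)\,dt,\qquad k\ge1.
\end{equation}

\subsection{Duality}
The dual of $F^s_{p,q}$ is $F^{-s}_{p',q'}$, with equivalent norms
\cite[\S2.11.2]{Tr83}. If $-1/p'<s<1/p$, the Haar functions lie in both spaces
and the finite rank operator $P_\fA$ is its own transpose. Therefore
\begin{equation}\label{dual}
\|P_\fA\|_{F^s_{p,q}\to F^s_{p,q}}\approx
\|P_\fA\|_{F^{-s}_{p',q'}\to F^{-s}_{p',q'}}.
\end{equation}
Part (ii) of Theorem \ref{main} thus follows from part (i) for the parameters
$(p',q',-s)$. From now on $0<s<1$.

\section{The test functions}

The sequence
\[
w(m)=2^{-ms}\min\{1,2^m\},\qquad m\in\Z,
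\]
is summable. Fix an integer $K=K(s)\ge1$ with $\sum_{|m|\ge K}w(m)\le1/20$.
List the elements of $\{j\in\fA:j+1\notin\fA\}$ in increasing order and keep
every $K$th one, starting with the first. This gives a $K$-separated set $\fL$
with
\[
M:=\#\fL\ge b(\fA)/K.
\]
Fix $\chi\in C_c^\infty((-1,2))$ with $\chi=1$ on $[0,1]$, and define
\begin{equation}\label{test}
f=\chi\sum_{l\in\fL}2^{-ls}e_l,\qquad e_l(x)=\cos(\pi2^lx).
\end{equation}

\begin{proposition}\label{testnorm}
$\|f\|_{F^s_{p,q}}\lesssim M^{1/q}$.
\end{proposition}

\begin{proof}
The function $\chi e_l$ is $O(1)$ and its derivative is $O(2^l)$. Hence
$|\psi_k*(\chi e_l)|\lesssim\min\{1,2^{l-k}\}$, by \eqref{diff} if $k\ge1$ and
trivially if $k=0$. It follows that
\[
2^{ks}|\psi_k*f(x)|\lesssim\sum_{l\in\fL}w(l-k).
\]
By Young's inequality, the $\ell^q$ norm in $k$ of the right side is at most
$\|w\|_{\ell^1}M^{1/q}$. All the functions $\psi_k*f$ vanish outside $[-3,4]$,
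so the claim follows from \eqref{norm}.
\end{proof}

\section{Lower bounds for Haar projections}

The first proposition describes the jumps of $P_\fA f$.

\begin{proposition}\label{jump}
Let $j\in\fL$ and $0\le\mu<2^j$. For all $y\in I^+_{j,\mu}$ and
$z\in I^-_{j,\mu}$,
\[
(-1)^\mu\big[P_\fA f(y)-P_\fA f(z)\big]\ge\tfrac14\,2^{-js}.
\]
\end{proposition}

The second concerns the points just to the right of these jumps. For $n\ge3$
let
\[
U_{j,n}=\bigcup_{\mu=0}^{2^j-1}
\big[2^{-j}(\mu+\tfrac12),\,2^{-j}(\mu+\tfrac12)+2^{-j-n}\big).
\]

\begin{proposition}\label{sets}
We have $|U_{j,n}|=2^{-n}$, and $|U_{j,n}\cap U_{l,n}|\le2^{-2n}$ for $j\ne l$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j\in\fL$, $n\ge3$, $k=j+n$ and $x\in U_{j,n}\cap I_{j,\mu}$. For $1<t<2$
the points $x-2^{-k}t$ and $x+2^{-k}t$ lie on opposite sides of the midpoint
of $I_{j,\mu}$, at distance less than $3\cdot2^{-k}<2^{-j-1}$ from it. So they
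belong to $I^+_{j,\mu}$ and $I^-_{j,\mu}$, respectively. By \eqref{diff} and
Proposition \ref{jump},
\begin{equation}\label{point}
(-1)^\mu\,2^{(j+n)s}\,\psi_{j+n}*P_\fA f(x)\ge\tfrac14\,2^{ns}.
\end{equation}

Now choose $n$ with $4M<2^n\le8M$, so that $n\geq3$ and
$\tau=M2^{-n}\in[\frac18,\frac14)$. Let $U=\bigcup_{j\in\fL}U_{j,n}$. By
inclusion--exclusion and Proposition \ref{sets},
\[
|U|\ge M2^{-n}-\binom M2\,2^{-2n}\ge\tau-\frac{\tau^2}2\ge\frac1{10}.
\]
At every point of $U$, one term of the sum in \eqref{norm} is large by
\eqref{point}. Thus
\[
\|P_\fA f\|_{F^s_{p,q}}\ge\tfrac14\,2^{ns}|U|^{1/p}\ge\tfrac1{40}M^s.
\]
Together with Proposition \ref{testnorm} this gives
$\|P_\fA\|_{F^s_{p,q}\to F^s_{p,q}}\gtrsim M^{s-1/q}$. Since $s>1/q$ and
$M\ge b(\fA)/K$, we obtain (i), and (ii) follows from \eqref{dual}.
\end{proof}

\section{Proof of Proposition \ref{jump}}

We use three facts about the Haar coefficients of the cosines:
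\begin{equation}\label{coeff}
D_ie_l=0\ \text{ for } i<l,\qquad
2^l\inn{e_l}{h_{l,\mu}}=(-1)^\mu\frac2\pi,\qquad
\|D_ie_l\|_\infty\le\frac\pi4\,2^{l-i}.
\end{equation}
The first holds because $e_l$ has mean zero on each $I_{l,\nu}$. The second is
the identity $\int_0^1\cos(\pi t)h_{0,0}(t)\,dt=2/\pi$, rescaled. The third
follows from
\[
2^i|\inn{e_l}{h_{i,\nu}}|
\le2^i\int_{I^+_{i,\nu}}|e_l(x)-e_l(x+2^{-i-1})|\,dx
\le2^{-i-2}\|e_l'\|_\infty.
\]

Since $\chi=1$ on $[0,1]$,
\[
P_\fA f(y)-P_\fA f(z)=\sum_{l\in\fL}\sum_{i\in\fA}2^{-ls}\big[D_ie_l(y)-D_ie_l(z)\big].
\]
Only the terms with $i\ge\max\{j,l\}$ contribute, because $D_ie_l$ is constant
on $I_{j,\mu}$ for $i<j$ and vanishes for $i<l$. By \eqref{coeff}, the term
with $i=l=j$ equals $(-1)^\mu\frac4\pi2^{-js}$, and every other term has
modulus at most $\frac\pi2\,2^{-ls}2^{l-i}$. Recall that $j+1\notin\fA$ and
that $\fL$ is $K$-separated. The other terms therefore sum in modulus to at
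most
\begin{multline*}
\frac\pi2\,2^{-js}\sum_{i\ge j+2}2^{j-i}
+\frac\pi2\sum_{l\in\fL\setminus\{j\}}2^{-ls}\sum_{i\ge\max\{j,l\}}2^{l-i}\\
=2^{-js}\Big(\frac\pi4+\pi\sum_{l\in\fL\setminus\{j\}}w(l-j)\Big)
\le2^{-js}\Big(\frac\pi4+\frac\pi{20}\Big)<2^{-js}.
\end{multline*}
As $\frac4\pi-1>\frac14$, the proposition follows. \qed

\section{Proof of Proposition \ref{sets}}

A point of $[0,1)$ belongs to $U_{j,n}$ exactly when its binary digits in the
positions $j+1,\dots,j+n$ are $1,0,\dots,0$. (For dyadic rationals we use the
terminating expansion.) Hence $|U_{j,n}|=2^{-n}$. If $j<l<j+n$, then $U_{j,n}$
and $U_{l,n}$ prescribe different digits in position $l+1$, so they are
disjoint. If $l\ge j+n$, they prescribe digits in $2n$ different positions, so
their intersection has measure $2^{-2n}$. \qed

\section{Concluding remarks}

\subsection{Endpoint cases}
The same test function gives
\begin{align*}
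\|P_\fA\|_{F^{1/q}_{p,q}\to F^{1/q}_{p,q}}&\gtrsim(\log b(\fA))^{1/q},&&1<p<q<\infty,\\
\|P_\fA\|_{F^{-1/q'}_{p,q}\to F^{-1/q'}_{p,q}}&\gtrsim(\log b(\fA))^{1/q'},&&1<q<p<\infty.
\end{align*}
These rates were obtained for random projections in \cite{SU1}. Explicit
examples are announced, without details, in \cite[\S7.1]{SU2}.

By \eqref{dual} it suffices to prove the first inequality, so let $s=1/q$. A
nonzero projection has norm at least $1$, so we may assume $M\ge8$. Put
\[
m=\lfloor\log_2M\rfloor,\qquad Z_n=\sum_{j\in\fL}\one_{U_{j,n}},\qquad
W=\sum_{n=3}^m2^nZ_n.
\]
Given $x$ and $k$, at most one pair $(j,n)$ satisfies $j+n=k$ and
$x\in U_{j,n}$, since $j+1$ must be the position of the last $1$ among the
first $k$ digits of $x$. So \eqref{point} yields
\[
\sum_k2^{ksq}|\psi_k*P_\fA f|^q\ge4^{-q}\,W.
\]
For $3\le n\le m$ we have $\tau_n=M2^{-n}\ge1$, and Proposition \ref{sets}
gives $\int Z_n=\tau_n$ and $\int Z_n^2\le\tau_n+\tau_n^2\le2\tau_n^2$. Hence
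$\int W=(m-2)M$ and $\|W\|_2\le\sqrt2\,(m-2)M$. By the Paley--Zygmund
inequality, $W\ge(m-2)M/2$ on a set of measure at least $1/8$. Thus
$\|P_\fA f\|_{F^{1/q}_{p,q}}\gtrsim(M\log M)^{1/q}$, and Proposition
\ref{testnorm} completes the proof.

\subsection{Test functions for the case $q<p$}
The function \eqref{test} answers the question in \cite[\S7.2.1]{SU2} for the
whole range $1/q\le s<1/p$. Test functions for part (ii) of Theorem \ref{main}
can be written down as well. Let $p,q,s$ be as in part (i), and let $n$ and
$U$ be as in \S4. Split $U$ into the disjoint sets
$V_j=U_{j,n}\setminus\bigcup_{l\in\fL,\,l<j}U_{l,n}$, $j\in\fL$, and put
\[
g=-\sum_{j\in\fL}2^{(j+n)s}\,\psi_{j+n}*(\sigma_j\one_{V_j}),\qquad
\sigma_j(x)=(-1)^{\lfloor2^jx\rfloor}.
\]
Since $\psi$ is odd, for $u\in F^s_{p,q}$ we have
\[
\inn ug=\sum_{j\in\fL}2^{(j+n)s}\int_{V_j}\sigma_j(x)\,\psi_{j+n}*u(x)\,dx.
\]
H\"older's inequality bounds the modulus of this by $\|u\|_{F^s_{p,q}}$, so
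$\|g\|_{F^{-s}_{p',q'}}\lesssim1$. On the other hand, \eqref{point} gives
$\inn f{P_\fA g}=\inn{P_\fA f}g\ge M^s/40$. By Proposition \ref{testnorm},
$\|P_\fA g\|_{F^{-s}_{p',q'}}\gtrsim M^{s-1/q}$.

\subsection{The role of gaps}
One cannot replace $b(\fA)$ by $\#\fA$ in Theorem \ref{main}. When $\fA$ is a
single block, $P_\fA$ is the difference of two dyadic averaging operators,
restricted to $[0,1)$. Such operators are uniformly bounded on $F^s_{p,q}$ for
$-1/p'<s<1/p$, by \cite{GSU1}.

\end{document}
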